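\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}

\title{A short proof that constructible graphs are weakly cop-win}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner proved that on every constructible graph, finite or infinite, one cop can either catch the robber or keep him from visiting any vertex infinitely often.

We prove this by a single minimal counterexample argument which needs no auxiliary lemma. The idea is to apply the classical shadow argument for finite graphs to a finite walk of the robber instead of to the graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game of cops and robbers, a cop pursues a robber along the edges of a graph. Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Q} showed that she can catch him on a finite graph precisely when the graph is constructible, that is, when it can be built from one vertex by repeatedly adding dominated vertices.

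This fails for infinite graphs: a ray is constructible, yet the robber can run along it forever. Following earlier work of Chastand, Laviolette, and Polat~\cite{CLP}, Lehner~\cite{L} therefore called a graph weakly cop-win if the cop can ensure that the robber is either caught or visits each vertex only finitely often. His main result is the following.

\begin{thm}[Lehner~\cite{L}]
\label{thm:main}
Every constructible graph is weakly cop-win.
\end{thm}

The converse is false, as was shown by Evron, Solomon, and Stahl~\cite{ESS}.

We know of two arguments for Theorem~\ref{thm:main}. One is Lehner's. The shorter one is the proof given by Ivan, Leader, and Walters~\cite[Lemma~4]{ILW} of a result of Isler, Kannan, and Khanna~\cite{IKK}, which is stated for finite graphs but carries over to infinite ones. In both, the cop moves to the first of her neighbours on the \emph{trail} $r,\delta(r),\delta^2(r),\ldots$ of the robber's position $r$, where $\delta$ sends each vertex to one that dominated it when it was added. Both arguments take three steps. First they relate the trails of adjacent vertices: in~\cite{L} by a family of retractions, verified by transfinite induction, and in~\cite{ILW} by a reverse induction along the two trails. From this they deduce that the cop can always stay on the robber's trail. Finally they use it again to show that the vertex preceding the cop on the trail increases with every move.

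Our proof keeps the strategy and needs none of the three steps. It goes back to the classical shadow argument for finite graphs, in which one removes the last vertex $m$ of the construction and treats a robber at $m$ as if he were at $\delta(m)$. An infinite graph need not have a last vertex, but a finite walk always has a largest one. Replacing this vertex $m$ by $\delta(m)$ costs the robber at most one visit, and the trail of $\delta(m)$ is shorter than that of $m$ by exactly one. So the length of a trail bounds the number of visits.

This bound is implicit in both earlier arguments, and the recursive description of the strategy which we use comes from~\cite[Section~6]{L}. Finite parts of a play are also considered in Lehner's treatment of locally finite graphs and in~\cite[Theorem~5]{ILW}. Our contribution is the observation that the bound, stated for finite walks, is itself a sufficient induction hypothesis.

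Sections~\ref{sec:notions} and~\ref{sec:rules} contain the definitions, and Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:outlook} we comment on the role of the well order.

\section{Basic notions}
\label{sec:notions}

Graphs are undirected, have a loop at every vertex, and may have any cardinality and any degrees. We write $u\sim v$ if $u$ and $v$ are adjacent, so $v\sim v$ always holds. A \emph{walk} is a finite sequence of vertices in which consecutive terms are adjacent. Each term equal to $v$ counts as one \emph{visit} to $v$.

A graph $G=(V,E)$ is \emph{constructible} if $V$ has a well order $<$, with least element $0$, in which every $v\neq 0$ is dominated in the subgraph induced by $\{u \mid u\leq v\}$. This means that there is a vertex $\delta(v)<v$ such that
\begin{equation}
\label{eq:dom}
u\leq v \text{ and } u\sim v \quad\Longrightarrow\quad u\sim\delta(v).
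\end{equation}
The trail $v>\delta(v)>\delta^2(v)>\cdots$ descends in a well order, so it reaches $0$ after a finite number $d(v)$ of steps. Thus $d(v)=d(\delta(v))+1$ for $v\neq 0$.

\section{The rules of the game}
\label{sec:rules}

The cop picks a starting vertex, and then the robber picks one. After that they alternately move to an adjacent vertex, the cop first. The loops allow either player to stay put. The robber is \emph{caught} if the two ever occupy the same vertex.

As in~\cite{L}, a \emph{strategy} of the cop is a map $s\colon V\times V\to V$ with $s(c,r)\sim c$. It tells her where to go from $c$ when the robber is at $r$. The graph is \emph{weakly cop-win} if she has a starting vertex and a strategy such that, in every play, the robber is caught or visits each vertex only finitely often.

\section{Constructible graphs and safe walks}
\label{sec:proof}

Let $G$ be constructible. The cop starts at $0$ and uses the strategy defined, by recursion on $d(r)$, as
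\[
s(c,r)=
\begin{cases}
r & \text{if } c\sim r,\\
s(c,\delta(r)) & \text{if } c\not\sim r \text{ and } r\neq 0,\\
c & \text{otherwise.}
\end{cases}
\]
Every value $s(c,r)$ is adjacent to $c$, so this is a strategy.

If the robber follows a walk $r_1,\ldots,r_n$, then the positions of the cop are $c_0=0$ and $c_i=s(c_{i-1},r_i)$. Call the walk \emph{safe} if $c_{i-1}\not\sim r_i$ for $1\leq i\leq n$. A robber who is never caught follows a safe walk up to any given time, because $c_{i-1}\sim r_i$ would give $c_i=r_i$. Hence the next statement implies Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:safe}
A safe walk visits each vertex $v$ at most $d(v)$ times.
\end{thm}

\begin{proof}
Suppose that a safe walk $r_1,\ldots,r_n$ visits some vertex $v$ more than $d(v)$ times. Among all such counterexamples, choose one whose largest vertex $m$ is least. Since $r_1\not\sim c_0=0$, we have $m\neq 0$.

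Replace every occurrence of $m$ by $\delta(m)$, and call the result $r'_1,\ldots,r'_n$. By~\eqref{eq:dom} this is again a walk. The cop answers it with the same moves $c_1,\ldots,c_n$, because $r_i=m$ implies $c_{i-1}\not\sim m$ and hence $s(c_{i-1},m)=s(c_{i-1},\delta(m))$.

The new walk can fail to be safe only at its last term, and only if $r_n=m$. Indeed, if $c_{i-1}\sim r'_i$, then $r_i=m$ and $c_i=r'_i=\delta(m)$. If also $i<n$, then $r_{i+1}\leq m$ is adjacent to $m$, so $r_{i+1}\sim c_i$ by~\eqref{eq:dom}, although the original walk is safe.

Thus, deleting the last term if $r_n=m$, we obtain a safe walk all of whose vertices are smaller than $m$. If $v\neq m$, it still visits $v$ more than $d(v)$ times. If $v=m$, it visits $\delta(m)$ more than $d(m)-1=d(\delta(m))$ times. Either way it is a counterexample, contrary to the choice of $m$.
\end{proof}

\section{Outlook and an open question}
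\label{sec:outlook}

Ordinary induction is enough for the proof above. Instead of minimising $m$, one can minimise the number of vertices in the union of the trails of $r_1,\ldots,r_n$. This set is finite, and passing to the new walk removes $m$ from it and adds nothing. The well order is then needed only to make trails finite. So $G$ is weakly cop-win whenever $V$ has a linear order with least element $0$, together with a map $\delta$ satisfying $\delta(v)<v$ and~\eqref{eq:dom} for all $v\neq 0$, such that all trails are finite. We do not know whether this covers any further graphs.

\begin{question}
Is every graph which admits such a linear order constructible?
\end{question}

\begin{thebibliography}{9}

\bibitem{CLP}
M.~Chastand, F.~Laviolette, and N.~Polat.
On constructible graphs, infinite bridged graphs and weakly cop-win graphs.
\emph{Discrete Math.}, 224:61--78, 2000.

\bibitem{ESS}
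L.~Evron, R.~Solomon, and R.~D. Stahl.
Dominating orders, vertex pursuit games, and computability theory.
\emph{Notre Dame J. Form. Log.}, 65(3):259--274, 2024.

\bibitem{IKK}
V.~Isler, S.~Kannan, and S.~Khanna.
Randomized pursuit-evasion with local visibility.
\emph{SIAM J. Discrete Math.}, 20:26--41, 2006.

\bibitem{ILW}
M.-R. Ivan, I.~Leader, and M.~Walters.
Constructible graphs and pursuit.
arXiv:2203.05487, 2022.

\bibitem{L}
F.~Lehner.
Cops, robbers, and infinite graphs.
arXiv:1410.8412, 2014.

\bibitem{NW}
R.~Nowakowski and P.~Winkler.
Vertex-to-vertex pursuit in a graph.
\emph{Discrete Math.}, 43:235--239, 1983.

\bibitem{Q}
A.~Quilliot.
Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\end{thebibliography}

\end{document}
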